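\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Orbital stability of Josephson vortices for coherently coupled Gross-Pitaevskii equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Josephson vortex, or Son-Stephanov domain wall, of two coherently coupled one-dimensional Gross-Pitaevskii equations is orbitally stable in the energy space, throughout its range of existence and for all miscible interactions. We identify it as the global minimizer of the energy at fixed momentum.
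\end{abstract}

\section{Introduction}

Two elongated Bose-Einstein condensates which exchange atoms are described by the system
\begin{equation}\label{two}
i\partial_t\psi_j+\partial_x^2\psi_j=\big(g|\psi_j|^2+g_{12}|\psi_{3-j}|^2-\mu\big)\psi_j-J\psi_{3-j},\qquad j=1,2,
\end{equation}
on $\R\times\R$. We assume that $J>0$, $\mu+J>0$, and that the interaction is miscible, $-g<g_{12}\le g$. The case $g_{12}=0$ is a long Josephson junction, and $g_{12}>0$ occurs in Rabi-coupled mixtures. After rescaling, $g+g_{12}=4$ and $\mu+J=2$. Writing $\psi_{1,2}=(v\pm iw)/\sqrt2$ and $u=(v,w)$, we obtain
\begin{equation}\label{CGP}\tag{CGP}
iu_t+u_{xx}=N(u)\equiv 2(|u|^2-1)u+k^2(0,w)+2\gamma\big(|u|^2u-(u\cdot u)\bar u\big),
\end{equation}
where $u\cdot u=\sum_j u_j^2$ and
$$k^2=\frac{4J}{\mu+J}>0,\qquad \gamma=\frac{g-g_{12}}{g+g_{12}}\ge0 .$$
We study \eqref{CGP} for $u=(v,w)\in\C\times\C^n$, with any $n\ge1$, $k>0$ and $\gamma\ge0$, under the conditions $|v|\to1$ and $w\to0$ at infinity. For $n=2$, it is the equation of an antiferromagnetic spin-1 condensate in the polar phase, with quadratic Zeeman energy $k^2$ (see \cite{LGT}).

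The Hamiltonian of \eqref{CGP} is
$$E(u)=\int_\R |u'|^2+(1-|u|^2)^2+k^2|w|^2+\gamma R(u),$$
where
$$R(u)=|u|^4-|u\cdot u|^2=4\sum_{i<j}\big(\Im \bar u_iu_j\big)^2 .$$
For every $k$, the black soliton $U_b=(\tanh x,0)$ is a stationary solution. Set
$$q=\min\{k,1\},\qquad S(x)=\tanh(qx),\qquad s(x)=\sech(qx),\qquad B=\sqrt{1-q^2},$$
and let $\Sigma$ be the unit sphere of $\R^n$ if $\gamma>0$, and of $\C^n$ if $\gamma=0$. The maps
\begin{equation}\label{JV}
U_e=(S,\,Bse),\qquad e\in\Sigma,
\end{equation}
are stationary solutions too, and are equivalent under the symmetries of \eqref{CGP}. For $k\ge1$ they reduce to $U_b$. For $k<1$, that is $J<\mu/3$, they are the \emph{Josephson vortices} of Kaurov and Kuklov \cite{KK}. The relative phase of $\psi_1$ and $\psi_2$ turns by $2\pi$ across them, and they were first considered as domain walls of this phase by Son and Stephanov \cite{SS}. For $n=2$ they are known as solitons with an antiferromagnetic core \cite{LGT}.

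Their stability has been discussed since these works. No topological obstruction protects them, and they are local minima of the energy only when the coupling $J$ is weak \cite{SS,QTSP}. For $\gamma=1$, the computations of Shamailov and Brand \cite{SB} place the transition at $J/\mu\simeq0.1413$. Numerical spectra nevertheless indicate stability in one dimension up to $J/\mu=1/3$ \cite{QSM,SB}, and in \cite{SB} the Josephson vortex has the least energy among the computed waves of the same momentum. We prove both properties, for all values of the parameters.

To our knowledge, nonlinear stability of these solutions had not been proved for any $\gamma>0$. For the scalar equation $w=0$, orbital stability of the black soliton is due to B\'ethuel, Gravejat, Saut and Smets \cite{BGSS}, and a Lipschitz bound to Gravejat and Smets \cite{GS}. The domain walls of immiscible mixtures treated in \cite{ABCP,CPP} minimize the energy without any momentum constraint. Kowalczyk, Mederski and Miranda \cite{KMM} recently proved the stability of scalar dark solitons in a coupled system, using that the mass of the second component is conserved. For \eqref{CGP} with $\gamma>0$, this mass is not conserved.

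We work in the energy space
$$\X=\big\{u=(v,w)\in H^1_{\rm loc}(\R):\ u',\ 1-|v|^2,\ w\in L^2(\R)\big\},$$
with the distance
$$d(u,\tilde u)=\|u'-\tilde u'\|+|v(0)-\tilde v(0)|+\big\||v|^2-|\tilde v|^2\big\|+\|w-\tilde w\| .$$
Here and below, $\|\cdot\|$ is the norm of $L^2(\R)$. The flow is globally defined on $\X$.

\begin{prop}\label{cauchy}
For each $u^0\in\X$, equation \eqref{CGP} has a unique solution with $u(0)=u^0$ and $u-u^0\in C(\R,H^1(\R))$. Its energy is constant.
\end{prop}

Set $\alpha=1$ if $k\ne1$, and $\alpha=1/2$ at the bifurcation point $k=1$. The stability theorem reads as follows.

\begin{theorem}\label{stable}
Let $k>0$ and $\gamma\ge0$. There are positive numbers $\delta_*$ and $K$ with the following property. If $e_0\in\Sigma$ and $\delta=d(u^0,U_{e_0})\le\delta_*$, then there are real functions $a,\theta\in C^1(\R)$ and vectors $e(t)\in\Sigma$ such that the solution with initial datum $u^0$ satisfies
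\begin{equation}\label{main}
d\big(e^{-i\theta(t)}u(\cdot+a(t),t),\,U_{e(t)}\big)+|a'(t)|+|\theta'(t)|\le K\delta^\alpha,\qquad t\in\R .
\end{equation}
If $n=1$, $\gamma>0$ and $k<1$, then $e(t)=e_0$ for all $t$: the vortex keeps its circulation.
\end{theorem}

For $k\ge1$, Theorem \ref{stable} asserts the stability of the black soliton. This stability is lost when the vortices appear.

\begin{theorem}\label{unstable}
Assume that
\begin{equation}\label{range}
\frac{5-\sqrt{9+16\gamma}}2<k^2<1 .
\end{equation}
There is $\varepsilon>0$ such that, for every real unit vector $e$ and every small $\delta>0$, the solution with initial datum $(\tanh x,\delta\sech(x)e)$ satisfies, at some time $t\geq0$,
$$d\big(e^{-i\theta}u(\cdot+a,t),U_b\big)>\varepsilon\qquad\text{for all }(a,\theta)\in\R^2 .$$
\end{theorem}

\begin{remark}
When $\gamma\ge1$, the first inequality in \eqref{range} always holds. In the Josephson junction, the black soliton is therefore orbitally stable if and only if $J\ge\mu/3$. For $\gamma=1/2$, the lower bound is $J/\mu\simeq0.123$, in agreement with the linear analysis in \cite{SB}. Some restriction is necessary: if $\gamma=0$, multiplying $w$ by $e^{i(k^2-1)t}$ reduces \eqref{CGP} to the case $k=1$, where $U_b$ is stable. We do not decide the stability of $U_b$ below the range \eqref{range} when $0<\gamma<1$.
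\end{remark}

Both theorems use the momentum. Since $v$ may vanish and need not have limits at infinity, we take the untwisted momentum introduced for the scalar equation in \cite{BGSS}, and add the contribution of $w$. With $\langle a,b\rangle=\Re\sum_j a_j\bar b_j$, it is given by
\begin{equation}\label{defp}
[p](u)=\lim_{r\to+\infty}\frac12\Big(\int_{-r}^r\langle iu,u'\rangle-\arg v(r)+\arg v(-r)\Big)\in\R/\pi\Z .
\end{equation}

\begin{lemma}\label{mom}
The limit \eqref{defp} exists for every $u\in\X$, and $[p]$ is continuous on $(\X,d)$. For $h\in H^1(\R)$,
\begin{equation}\label{expand}
[p](u+h)=[p](u)+\int_\R\langle ih,u'\rangle+\frac12\int_\R\langle ih,h'\rangle \mod\pi .
\end{equation}
\end{lemma}

\begin{prop}\label{cons}
The momentum $[p]$ is constant along the solutions of Proposition \ref{cauchy}.
\end{prop}

The maps $U_e$ and $U_b$ have momentum $\pi/2$. We denote by $\Delta(u)\in[0,\pi/2]$ the distance from $[p](u)$ to $\pi/2$ in $\R/\pi\Z$, and we set
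$$E_0=E(U_e)=4q-\frac43q^3 .$$
Theorem \ref{stable} rests on the following variational result.

\begin{theorem}\label{coer}
The minimum of $E$ on $\{u\in\X:[p](u)=\pi/2\}$ is $E_0$, and the minimizers are exactly the maps $e^{i\theta}U_e(\cdot-a)$. Moreover, there are positive numbers $\delta_0$ and $K$ such that, if $0\le\delta\le\delta_0$ and
\begin{equation}\label{almost}
E(u)\le E_0+\delta^2,\qquad \Delta(u)\le\delta,
\end{equation}
then $d(e^{-i\theta}u(\cdot+a),U_e)\le K\delta^\alpha$ for some $(a,\theta)\in\R^2$ and $e\in\Sigma$.
\end{theorem}

The difficulty is that $w$ can carry part of the momentum, so that the constraint does not force $v$ to vanish. We show that a map satisfying \eqref{almost} must nevertheless have $v$ small at some point. For this we write the functional ``energy minus speed times momentum'' in elliptic coordinates, with a speed chosen according to the map. These coordinates are classical for the energy alone, when $u$ is real-valued \cite{Ito,WB}.

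Theorem \ref{coer} also gives stable travelling waves near the vortex, as found numerically in \cite{QSM,SB}.

\begin{theorem}\label{moving}
Let $k<1$, and let $\mathfrak p\in\R$ be such that $\beta=|\mathfrak p-\pi/2|$ is small enough. The set $\mathcal M$ of minimizers of $E$ under the constraint $[p]=\mathfrak p$ is not empty. Each $u\in\mathcal M$ is, after a translation and a change of phase, within distance $K\beta$ of some $U_e$, and $u(x-ct)$ solves \eqref{CGP} for some speed $|c|\le K\beta$.

The set $\mathcal M$ is orbitally stable: given $u\in\mathcal M$ and $\varepsilon>0$, any solution which starts close enough to $u$ has, at each time, a translate within distance $\varepsilon$ of $\mathcal M$.
\end{theorem}

We do not claim that these minimizers are unique, or that their speed is non-zero.

Section \ref{s2} collects the estimates on $E$ and $[p]$, and Section \ref{s3} derives Theorem \ref{coer} from them. Section \ref{s4} concerns the flow. The remaining theorems are proved in Section \ref{s5}. The letter $C$ and the symbol $O$ stand for constants and bounds which depend only on $k$, $\gamma$ and $n$.

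\section{Estimates for energy and momentum}\label{s2}

\subsection{Finite energy maps and their momentum}

A bound on $E(u)$ is equivalent to a bound on $\|u'\|+\|1-|v|^2\|+\|w\|$. It controls $w$ and $1-|v|$ in $H^1(\R)$. Hence it controls $\|u\|_\infty$, and $|v|\to1$, $w\to0$ at infinity. We also have
\begin{equation}\label{point}
|v(x)-\tilde v(x)|\le(1+|x|^{1/2})\,d(u,\tilde u).
\end{equation}
Finally, $(|v|^2)'$ is bounded in $L^2(\R)$ on a set of bounded energy. On such a set,
\begin{equation}\label{sup}
\big\||v|^2-|\tilde v|^2\big\|_\infty\le M\big\||v|^2-|\tilde v|^2\big\|^{1/2},
\end{equation}
where $M$ depends on the energy bound. It follows from these facts that $E$ is continuous on $(\X,d)$.

\begin{proof}[Proof of Lemma \ref{mom}]
We argue as in \cite{BGSS}. If $v$ does not vanish for $|x|\ge r$, we write $v=\rho e^{i\varphi}$ on these two half-lines. There $\langle iv,v'\rangle=\varphi'+(\rho^2-1)\varphi'$, and the last term is integrable. The limit thus exists, and
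\begin{equation}\label{pr}
\begin{split}
2[p](u)={}&\int_{-r}^r\langle iv,v'\rangle-\arg v(r)+\arg v(-r)\\
&+\int_{|x|>r}\frac{|v|^2-1}{|v|^2}\langle iv,v'\rangle+\int_\R\langle iw,w'\rangle\mod 2\pi .
\end{split}
\end{equation}
If $d(u_j,u)\to0$, then by \eqref{sup} there is $r$ such that $|v_j|\ge1/2$ for $|x|\ge r$ and large $j$. By \eqref{point} and dominated convergence, each term of \eqref{pr} converges. For \eqref{expand}, we expand \eqref{defp} and integrate $\langle iu,h'\rangle$ by parts. The boundary terms and the changes in the arguments tend to zero, because $h$ vanishes at infinity.
\end{proof}

We shall need the momentum of maps close to a profile which has a corner at the origin.

\begin{lemma}\label{corner}
Let $c_\pm\in\C$, $b\in\C^n$, and let $c(x)=c_\pm$ for $\pm x>0$. Assume that $E(u)\le E_0+1$ and
$$\|v'-cS'\|+|v(0)|+\big\||v|^2-S^2\big\|+\|w-bs\|_{H^1}\le\varepsilon .$$
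If $\varepsilon$ is small enough, then $c_\pm\ne0$ and
$$[p](u)=\frac\pi2-\frac12\arg\frac{c_+}{c_-}+O(\varepsilon).$$
\end{lemma}

\begin{proof}
The function $y=v-cS$ satisfies $|y(x)|\le(1+|x|^{1/2})\varepsilon$. By \eqref{sup}, $|v|\ge S(1)/2$ for $|x|\ge1$. In particular $|c_\pm|$ is bounded from above and below, and
$$\arg v(1)=\arg c_++O(\varepsilon),\qquad \arg v(-1)=\arg c_-+\pi+O(\varepsilon).$$
Since $\langle iv,v'\rangle=\langle iv,y'\rangle+\langle iy,cS'\rangle$ and $S'$ decays exponentially, $\|\langle iv,v'\rangle\|\le C\varepsilon$. Since $\langle ibs,bs'\rangle=0$, we also have $\int\langle iw,w'\rangle=O(\varepsilon)$. It remains to apply \eqref{pr} with $r=1$.
\end{proof}

\subsection{A lower bound in elliptic coordinates}

For $u\in\X$, let $\rho=|v|$ and $\sigma=|w|$, and let $\lambda\le\Lambda$ be the roots of
\begin{equation}\label{char}
X^2-(\rho^2+\sigma^2+k^2)X+k^2\rho^2=0 .
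\end{equation}
They are the eigenvalues of the matrix $\left(\begin{smallmatrix}\rho^2&\rho\sigma\\ \rho\sigma&\sigma^2+k^2\end{smallmatrix}\right)$, so they belong to $H^1_{\rm loc}(\R)$. Evaluating the polynomial at $0$ and at $k^2$ gives
\begin{equation}\label{ell}
\lambda\Lambda=k^2\rho^2,\qquad (k^2-\lambda)(\Lambda-k^2)=k^2\sigma^2,\qquad 0\le\lambda\le k^2\le\Lambda .
\end{equation}
As $|x|\to\infty$, $\lambda(x)\to q^2$. We define $\kappa=\kappa(u)\in[0,q]$ by
$$\kappa^2=\inf_\R\lambda .$$

\begin{lemma}\label{bound}
Every $u\in\X$ satisfies
\begin{equation}\label{lower}
E(u)-E_0\ge2\kappa^2-4\kappa\Delta(u)\ge-2\Delta(u)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first eliminate the phases. Suppose that $\kappa>0$. Then $\rho\ge\kappa$ by \eqref{ell}, we may write $v=\rho e^{i\varphi}$ on $\R$, and $[p](u)$ is the class of
$$p=\frac12\int_\R(\rho^2-1)\varphi'+\langle iw,w'\rangle .$$
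In particular $|p|\ge\pi/2-\Delta(u)$. Since $w$ and $iw$ are orthogonal, $\langle iw,w'\rangle^2\le\sigma^2(|w'|^2-\sigma'^2)$ almost everywhere. Young's inequality gives
$$4\kappa|p|\le\int_\R\rho^2\varphi'^2+\kappa^2\frac{(1-\rho^2)^2}{\rho^2}+|w'|^2-\sigma'^2+\kappa^2\sigma^2 .$$
As $\gamma R\ge0$, we obtain
\begin{equation}\label{red}
E(u)-4\kappa\Big(\frac\pi2-\Delta(u)\Big)\ge\int_\R\rho'^2+\sigma'^2+W,
\end{equation}
where
$$W=(1-\rho^2-\sigma^2)^2+k^2\sigma^2-\kappa^2\Big(\sigma^2+\frac{(1-\rho^2)^2}{\rho^2}\Big).$$
If $\kappa=0$, inequality \eqref{red} is immediate. In that case, terms with a factor $\kappa^2$ are understood to be zero.

We now separate the variables. Let $f(X)=(X-1)^2(X-k^2)$. From $\lambda+\Lambda=\rho^2+\sigma^2+k^2$ and $\lambda\Lambda=k^2\rho^2$, we compute
$$\frac{f(\Lambda)-f(\lambda)}{\Lambda-\lambda}=(1-\rho^2-\sigma^2)^2+k^2\sigma^2,\qquad
\frac{f(\Lambda)/\Lambda-f(\lambda)/\lambda}{\Lambda-\lambda}=\sigma^2+\frac{(1-\rho^2)^2}{\rho^2}.$$
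Therefore
\begin{equation}\label{sep}
(\Lambda-\lambda)W=(\Lambda-1)^2(\Lambda-k^2)\Big(1-\frac{\kappa^2}\Lambda\Big)+(1-\lambda)^2(k^2-\lambda)\Big(1-\frac{\kappa^2}\lambda\Big).
\end{equation}
Both terms are non-negative, because $\kappa^2\le\lambda\le k^2\le\Lambda$. At points where $\lambda=\Lambda$, we have $(\rho,\sigma)=(k,0)$ and $W=(1-k^2)^2(1-\kappa^2/k^2)$. Thus $W\ge0$ on $\R$.

Consider the open set where $\kappa^2<\lambda<q^2$. Differentiating \eqref{char}, we find
$$(\Lambda-\lambda)\lambda'=2(k^2-\lambda)\rho\rho'-2\lambda\sigma\sigma' ,$$
while \eqref{ell} gives $(k^2-\lambda)^2\rho^2+\lambda^2\sigma^2=\lambda(k^2-\lambda)(\Lambda-\lambda)$. By the Cauchy-Schwarz inequality and \eqref{sep},
$$\rho'^2+\sigma'^2+W\ge\frac{(\Lambda-\lambda)\lambda'^2}{4\lambda(k^2-\lambda)}+\frac{(1-\lambda)^2(k^2-\lambda)(\lambda-\kappa^2)}{\lambda(\Lambda-\lambda)}\ge|\lambda'|\,\frac{(1-\lambda)\sqrt{\lambda-\kappa^2}}\lambda .$$
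If $\kappa<q$, then $\lambda$ reaches its infimum, and takes all the values in $(\kappa^2,q^2)$ on each side of a minimum point. Write $\kappa=q\sin\phi$ with $\phi\in[0,\pi/2]$. The right-hand side of \eqref{red} is then at least
$$2\int_{\kappa^2}^{q^2}\frac{(1-X)\sqrt{X-\kappa^2}}X\,dX=4q\cos\phi-\frac43q^3\cos^3\phi-4\kappa\Big(\frac\pi2-\phi\Big).$$
This also holds for $\kappa=q$, since $W\ge0$. It follows that
$$E(u)-E_0\ge4q(\cos\phi+\phi\sin\phi-1)-4\kappa\Delta(u).$$
Now $\cos\phi+\phi\sin\phi-1=\int_0^\phi\tau\cos\tau\,d\tau\ge\frac12\sin^2\phi$, and $q\le1$. This proves \eqref{lower}.
\end{proof}

\subsection{A decomposition of the energy}

Let $V=1-|U_e|^2=q^2s^2$, so that $-S''=2VS$ and $s'+qSs=0$. We set
$$Q(v)=\int_\R|v'|^2-2V|v|^2 .$$

\begin{lemma}\label{decomp}
Every $u\in\X$ satisfies
\begin{equation}\label{id}
E(u)-E_0=Q(v)+\|w'+qSw\|^2+(k^2-q^2)\|w\|^2+\big\|1-|u|^2-V\big\|^2+\gamma\int_\R R(u).
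\end{equation}
If $\delta=d(u,U_e)$ is small enough, then $E(u)\le E_0+C\delta^2$ and $\Delta(u)\le C\delta$.
\end{lemma}

\begin{proof}
We have $(1-|u|^2)^2=(1-|u|^2-V)^2-2V|u|^2+2V-V^2$, and $\int(2V-V^2)=E_0$. An integration by parts gives
\begin{equation}\label{fact}
\|w'+qSw\|^2=\int_\R|w'|^2-2V|w|^2+q^2|w|^2 .
\end{equation}
These identities add up to \eqref{id}.

Since $-S''=2VS$, we have $Q(v)=Q(v-S)\le\delta^2$. The next three terms of \eqref{id} are $O(\delta^2)$ by the definition of $d$, recalling that $B=0$ when $k>q$. If $\gamma>0$, then $e$ is real, and
$$R(u)\le C\big(|w-Bse|^2+s^2|v-S|^2\big).$$
The last term of \eqref{id} is thus $O(\delta^2)$ by \eqref{point}. The bound on $\Delta(u)$ is Lemma \ref{corner} with $c_\pm=1$ and $b=Be$.
\end{proof}

\section{Proof of Theorem \ref{coer}}\label{s3}

By Lemma \ref{bound}, the minimum is $E_0$. The description of the minimizers is the case $\delta=0$ of the last assertion, which we now prove. Let $u$ satisfy \eqref{almost}, with $\delta$ small.

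\medskip\noindent\textbf{Step 1.} \emph{After a translation, $|v(0)|\le C\delta$.}

By \eqref{lower}, $2\kappa^2-4\kappa\delta\le\delta^2$, so that $\kappa\le3\delta<q$. Hence $\lambda$ reaches its infimum, and we translate $u$ so that this happens at the origin. As $\Lambda\le|u|^2+k^2\le C$, the claim follows from \eqref{ell}.

\medskip\noindent\textbf{Step 2.} \emph{We can write
\begin{equation}\label{split}
v=v(0)+c_\pm S+y\ \text{ for }\pm x>0,\qquad w=bs+h,
\end{equation}
with $|c_\pm|+|b|\le C$ and $y(0)=0$, in such a way that the number $\varepsilon\ge0$ defined by
$$\varepsilon^2=\delta^2+\|y'\|^2+\|h\|_{H^1}^2+(k^2-q^2)|b|^2+\big\|1-|u|^2-V\big\|^2+\gamma\int_\R R(u)$$
satisfies}
\begin{equation}\label{eps}
\varepsilon^2\le C\big(\delta^2+\delta|c_+-c_-|\big).
\end{equation}

We choose $c_\pm$ so that $\int_{\pm x>0}VSy=0$, and $b$ so that $\int_\R sh=0$. These coefficients are bounded because $u$ is. In the variable $\tau=S(x)$,
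$$\int_0^\infty|y'|^2\,dx=q\int_0^1(1-\tau^2)|\partial_\tau y|^2\,d\tau,\qquad \int_0^\infty V|y|^2\,dx=q\int_0^1|y|^2\,d\tau .$$
The odd extension of $y$ from $(0,1)$ to $(-1,1)$ is bounded, and orthogonal to the Legendre polynomials of degrees $0$, $1$ and $2$. The next eigenvalue of the Legendre operator is $12$, so the first integral is at least $12$ times the second. The same holds on the negative half-line. Using $-S''=2VS$ and $y(0)=S(0)=0$, we get
$$Q\big(v-v(0)\big)=Q(y)\ge\frac56\|y'\|^2 .$$
Since $\int_0^\infty VS=q/2$ and $\int_\R V=2q$,
\begin{align*}
Q(v)&=Q(y)-4\Big\langle v(0),\frac q2(c_+-c_-)+\int_\R Vy\Big\rangle-4q|v(0)|^2\\
&\ge\frac12\|y'\|^2-C\big(\delta^2+\delta|c_+-c_-|\big),
\end{align*}
where we used Step 1 and $|y(x)|\le|x|^{1/2}\|y'\|$.

The only negative eigenvalue of $-\partial_x^2-2V$ is $-q^2$, with eigenfunction $s$. By \eqref{fact}, $\|w'+qSw\|=\|h'+qSh\|\ge q\|h\|$. Hence $\|h\|_{H^1}\le C\|w'+qSw\|$. Also $|b|\le C\|w\|$. Inserting these bounds in \eqref{id} yields \eqref{eps}. In particular, $\varepsilon\le C\delta^{1/2}$ is small.

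\medskip\noindent\textbf{Step 3.} \emph{We have $\varepsilon+|c_+-c_-|\le C\delta$.}

By \eqref{split}, for $0<\pm x<1$,
$$|u|^2-1+V=(|c_\pm|^2-1)S^2+(|b|^2-B^2)s^2+O(\varepsilon).$$
The left-hand side has norm at most $\varepsilon$ in $L^2$, and $S^2$ and $s^2$ are linearly independent on each of the two intervals. Therefore
\begin{equation}\label{mod}
\big||c_\pm|^2-1\big|+\big||b|^2-B^2\big|\le C\varepsilon .
\end{equation}
The identity $|v|^2-S^2=(|u|^2-1+V)-(|w|^2-B^2s^2)$ now shows that $\||v|^2-S^2\|\le C\varepsilon$. Thus Lemma \ref{corner} applies. Together with $\Delta(u)\le\delta\le\varepsilon$, it gives $\arg(c_+/c_-)=O(\varepsilon)$ modulo $2\pi$. By \eqref{mod}, $|c_+-c_-|\le C\varepsilon$, and \eqref{eps} gives the claim.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

After multiplying $u$ by a constant of modulus one, $c_\pm=1+O(\delta)$. The previous steps give
$$\|v'-S'\|+|v(0)|+\big\||v|^2-S^2\big\|+\|w-bs\|_{H^1}\le C\delta .$$
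It remains to find $e\in\Sigma$ with $|b-Be|\le C\delta^\alpha$. If $k\ge1$, then $B=0$. We have $|b|\le C\delta$ for $k>1$ by the definition of $\varepsilon$, and $|b|^2\le C\delta$ for $k=1$ by \eqref{mod}.

If $k<1$, then $|b|=B+O(\delta)$ by \eqref{mod}. For $\gamma=0$, we take $e=b/|b|$. For $\gamma>0$, we use $R(u)\ge4|\Im\bar vw|^2$ and the fact that $\bar vw=Ssb+O(\delta)$ on $(0,1)$. They imply $|\Im b|\le C\delta$, and we take $e=\Re b/|\Re b|$. \qed

\section{Conservation laws and modulation for \eqref{CGP}}\label{s4}

\begin{proof}[Proof of Propositions \ref{cauchy} and \ref{cons}]
We use the classical argument for the scalar equation \cite{Zh,BGSS}. Let $\tilde u$ be a mollification of $u^0$, so that $u^0-\tilde u\in H^1$ and $\tilde u'\in H^j$ for all $j$. For $u=\tilde u+h$, the equation becomes
$$ih_t+h_{xx}=N(\tilde u+h)-\tilde u'' .$$
Each term of $N(u)$ contains a factor $1-|u|^2$, $w$ or $\bar w$, because $|u|^2v-(u\cdot u)\bar v=|w|^2v-(w\cdot w)\bar v$. So the right-hand side maps $H^j$ to itself for $j=1,2$, and is Lipschitz on bounded sets. Its $H^2$ norm grows at most linearly with $\|h\|_{H^2}$ when $\|h\|_{H^1}$ is bounded. The contraction principle gives a unique local solution in $H^1$. It depends continuously on the datum, and remains in $H^2$ if it starts there.

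For an $H^2$ solution, $h\in C^1_tL^2$. Write $N=\frac12\nabla P$, where $P(u)=(1-|u|^2)^2+k^2|w|^2+\gamma R(u)$. Using \eqref{expand} for the momentum, we find
$$\frac d{dt}E(u)=2\int_\R\langle iu_t,u_t\rangle=0,\qquad
\frac d{dt}[p](u)=\int_\R\langle iu_t,u_x\rangle=\frac12\int_\R\partial_x\big(P(u)-|u_x|^2\big)=0 .$$
Both conservation laws extend to $H^1$ solutions by density. The energy bounds $\|u_x\|$ and $\|N(u)\|$. By the Duhamel formula, $\|h(t)\|$ grows at most linearly, and the solution is global.
\end{proof}

We next choose differentiable parameters along a solution which stays near an orbit. Let $\mathcal U$ be either $\{U_e:e\in\Sigma\}$ or $\{U_b\}$.

\begin{lemma}\label{modul}
Let $u$ be a solution on an interval $I$. Assume that for each $t\in I$ there are $(a,\theta)\in\R^2$ and $U(t)\in\mathcal U$ with $d(e^{-i\theta}u(\cdot+a,t),U(t))\le\varepsilon$. If $\varepsilon$ is small enough, there are $a,\theta\in C^1(I)$ such that
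$$d\big(e^{-i\theta(t)}u(\cdot+a(t),t),U(t)\big)+|a'(t)|+|\theta'(t)|\le C\varepsilon .$$
\end{lemma}

\begin{proof}
Let $T$ be the common first component of the elements of $\mathcal U$. It is odd and increasing. Fix an even, non-negative $\chi\in C_c^\infty(\R)$ with $\int T'\chi=1$, and define
$$F(v,a,\theta)=\Big(\Re\int_\R e^{-i\theta}v(x)\chi(x-a)\,dx,\ \Im\int_\R e^{-i\theta}v(x)\chi'(x-a)\,dx\Big).$$
Then $F(T,0,0)=0$, and the Jacobian matrix in $(a,\theta)$ at this point is the identity. By \eqref{point} and the implicit function theorem, at each time we can change the given parameters by $O(\varepsilon)$ so that $F(v(t),a,\theta)=0$. The distance to $U(t)$ remains $O(\varepsilon)$.

These two properties determine $a$, and $\theta$ modulo $2\pi$. Indeed, $\|e^{i\theta}T'(\cdot-a)-T'\|$ is small only if $(a,e^{i\theta})$ is close to $(0,1)$, so two admissible pairs are close to each other, and local uniqueness applies. Since $F(v(t),a,\theta)$ is $C^1$ in $(t,a,\theta)$, the implicit function theorem shows that $a$ and a lifting of $\theta$ are $C^1$.

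Differentiating the equation $F=0$ gives $|a'|+|\theta'|\le C|F(v_t,a,\theta)|$. We express $v_t$ by \eqref{CGP}, subtract the stationary equation for $U(t)$, and move the derivatives onto $\chi$. By \eqref{point}, the result is $O(\varepsilon)$.
\end{proof}

\section{Proofs of Theorems \ref{stable}, \ref{unstable} and \ref{moving}}\label{s5}

\begin{proof}[Proof of Theorem \ref{stable}]
By Lemma \ref{decomp}, $u^0$ satisfies \eqref{almost} with $C\delta$ in place of $\delta$. By Propositions \ref{cauchy} and \ref{cons}, so does $u(t)$ for all $t$. Theorem \ref{coer} and Lemma \ref{modul} give \eqref{main}, with $(a(0),e^{i\theta(0)})$ close to $(0,1)$.

Let $n=1$, $\gamma>0$ and $k<1$. Then $e(t)=\pm1$, and the continuous function $e^{-i\theta(t)}w(a(t),t)$ stays within $C\delta$ of $Be(t)$. It starts near $Be_0$. Hence $e(t)=e_0$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
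We construct a monotone functional, as in Grillakis, Shatah and Strauss \cite{GSS}. The flow preserves the condition $w\in\C e$, so we may assume that $n=1$. In this proof, $T=\tanh x$ and $Z=\sech x$. The initial datum has momentum $\pi/2$ and energy $8/3-\eta$, where
$$\eta=2(1-k^2)\delta^2-\frac43\delta^4>0 .$$
Suppose that the conclusion fails, for a number $\varepsilon$ to be chosen independently of $\delta$. We apply Lemma \ref{modul} on $[0,\infty)$ and write
$$e^{-i\theta(t)}u(\cdot+a(t),t)=(v,w),\qquad w=w_1+iw_2,$$
with $w_1$ and $w_2$ real.

\medskip\noindent\textbf{Step 1.} \emph{The function $G(t)=\int_\R Zw_1$ satisfies $\eta+\|w\|_{H^1}^2\le CG^2$.}

The operator $L=-\partial_x^2-2Z^2+k^2$ satisfies $LZ=(k^2-1)Z$, and $L\ge k^2$ on $Z^\perp$. Hence
\begin{equation}\label{L1}
\int_\R w_1Lw_1\ge C^{-1}\|w_1\|_{H^1}^2-CG^2 .
\end{equation}
Let $\ell>0$ be defined by $\ell(\ell+1)=2+4\gamma$. The operator $L+4\gamma T^2$ has the ground state $Z^\ell$, with eigenvalue $k^2+\ell-2$. This number is positive by \eqref{range}.

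We claim that $L_r=L+4\gamma T^2\mathbf 1_{[-r,r]}$ has a positive lower bound for some $r$. Otherwise, there are real functions $f_r$ with $\|f_r\|=1$ and $\int f_rL_rf_r\le o(1)$ as $r\to\infty$. They are bounded in $H^1$, and $2\int Z^2f_r^2\ge k^2-o(1)$. A weak limit $f$ is therefore non-zero, and it satisfies $\int f(L+4\gamma T^2)f\le0$ by lower semicontinuity. This is impossible. We fix such an $r$, and obtain
\begin{equation}\label{L2}
\int_\R w_2L_rw_2\ge C^{-1}\|w_2\|_{H^1}^2 .
\end{equation}

Now expand
$$E(v,w)=E(v,0)+\int_\R|w'|^2+k^2|w|^2-2(1-|v|^2)|w|^2+|w|^4+4\gamma(\Im\bar vw)^2 .$$
Since $[p](v,w)=\pi/2$, we have $\Delta(v,0)\le\|w\|_{H^1}^2$. The energy $E(v,0)$ does not depend on $k$, so Lemma \ref{bound} with $k=1$ gives $E(v,0)\ge8/3-2\|w\|_{H^1}^4$. By \eqref{sup} and \eqref{point}, $1-|v|^2=Z^2+O(\varepsilon^{1/2})$ on $\R$, and $v=T+O(\varepsilon)$ on $[-r,r]$. Consequently
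$$-\eta\ge\int_\R w_1Lw_1+\int_\R w_2L_rw_2-C\varepsilon^{1/2}\|w\|_{H^1}^2 .$$
For small $\varepsilon$, the claim follows from \eqref{L1} and \eqref{L2}.

\medskip\noindent\textbf{Step 2.} \emph{The function $A(t)=\int_\R Zw_2$ is unbounded.}

In the moving frame, $w$ solves
$$iw_t=-w_{xx}-2(1-|v|^2-|w|^2)w+k^2w+2\gamma(|v|^2w-v^2\bar w)+\theta'w+ia'w_x .$$
We multiply by $Z$, integrate, and take real parts. The term containing $\gamma$ is purely imaginary when $v=T$. By \eqref{point} and Lemma \ref{modul},
$$A'=-\int_\R ZLw_1+O(\varepsilon\|w\|)=\big(1-k^2+O(\varepsilon)\big)G ,$$
where the last equality uses Step 1. The continuous function $G$ satisfies $G^2\ge\eta/C$. If $\varepsilon$ is small, $A'$ therefore keeps its sign and stays away from zero.

This contradicts the bound $|A|\le C\|w\|\le C\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moving}]
The case $\beta=0$ is contained in Theorems \ref{stable} and \ref{coer}, so let $\beta>0$. Denote the constrained infimum by $I$. Choose a real $\chi\in C_c^\infty(\R)$ with $\int S'\chi=1$, and set $\xi=(-i\chi,0)$. By \eqref{expand},
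\begin{equation}\label{adjust}
[p](u+\tau\xi)=[p](u)+\tau\int_\R\chi\Re v' ,\qquad\tau\in\R.
\end{equation}
Taking $u=U_e$ and using Lemma \ref{decomp}, we get $I\le E_0+C\beta^2$.

Let $(u_j)$ be a sequence with $E(u_j)\to I$ and $[p](u_j)\to\mathfrak p$. We show that, after translations and changes of phase, a subsequence converges in $\X$ to a minimizer. By Theorem \ref{coer}, we may assume that $d(u_j,U_e)\le C\beta$ for a fixed $e$. We may also assume that $u_j\to u$ locally uniformly, and that $u_j'$, $1-|v_j|^2$, $1-|u_j|^2$ and $w_j$ converge weakly in $L^2$. Then $d(u,U_e)\le C\beta$. Set
$$D=I-E(u)\ge0,\qquad m=\mathfrak p-[p](u).$$
By Lemma \ref{decomp}, we may view $m$ as a real number with $|m|\le C\beta$.

By \eqref{sup}, $|v_j|\ge S(1)/2$ for $|x|\ge1$. Apply \eqref{pr} with $r\ge1$. The arguments and the integrals over $[-r,r]$ converge as $j\to\infty$. For $|x|>r$, the integrands are bounded by a constant times the energy density. By lower semicontinuity on $[-r,r]$, the upper limit of the energy of $u_j$ in $\{|x|>r\}$ is at most $D$ plus the energy of $u$ in this set. Letting $r\to\infty$, we obtain
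$$|m|\le CD .$$
On the other hand, by \eqref{adjust} there is $\tau=O(|m|)$ such that $[p](u+\tau\xi)=\mathfrak p$. As $U_e$ is a critical point of $E$ and $\xi$ has compact support,
\begin{equation}\label{slope}
\frac d{d\tau}E(u+\tau\xi)=O(\beta+|\tau|).
\end{equation}
Hence $I\le E(u)+C\beta|m|$, which gives $D\le C\beta D$. For small $\beta$, it follows that $D=m=0$, so that $u\in\mathcal M$. Each of the four terms of the energy is lower semicontinuous along the sequence, and their sum converges. Thus $u_j'$, $1-|u_j|^2$ and $w_j$ converge strongly in $L^2$, and $d(u_j,u)\to0$.

Every $u\in\mathcal M$ is within $C\beta$ of some $U_e$, up to translation and phase, by Theorem \ref{coer}. By \eqref{expand} and \eqref{adjust}, the Lagrange multiplier rule applies on $u+H^1$. It gives $-u''+N(u)=-icu'$ for some $c\in\R$, which is the equation for a travelling wave. Testing it with $\xi$ and using \eqref{slope}, we find $|c|\le C\beta$.

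Stability follows by the argument of Cazenave and Lions \cite{CL}. If it failed, there would be solutions $u_j$ with $u_j(0)\to u\in\mathcal M$, and times $t_j$ such that all the translates of $u_j(t_j)$ are at distance at least $\varepsilon$ from $\mathcal M$. Since $E$ and $[p]$ are continuous and conserved, $E(u_j(t_j))\to I$ and $[p](u_j(t_j))\to\mathfrak p$. As $\mathcal M$ is invariant under changes of phase, this contradicts the compactness proved above.
\end{proof}

\end{document}
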